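# The Interactive Capacity of Erasure and Feedback Channels at Low Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

The interactive capacity of a channel is the best rate at which a conversation, whose every bit may depend on the previous one, can be carried over it. For the binary erasure channel and for the binary symmetric channel with noiseless feedback, Gelles and Haeupler achieved rate $1-O(\epsilon\log\frac1\epsilon)$ at noise level $\epsilon$. This does not determine the constant. For random erasures it does not determine the order either, because the Shannon capacity is $1-\epsilon$.

This paper settles both questions for alternating protocols. For each of the two channels, under random or adversarial noise, the interactive capacity is
$$1-2\epsilon\log\tfrac1\epsilon\pm O\!\left(\epsilon\log\log\tfrac1\epsilon\right).$$
Interaction therefore doubles the rate loss of the feedback channel, and multiplies that of the erasure channel by an unbounded factor.

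The converse follows the posterior distribution of the conversation on the protocol tree. It shows that a scheme of rate near one must bisect this posterior at nearly every step, and that such a scheme cannot react quickly to noise.

## I. Introduction

In a conversation, a speaker cannot encode a long block before sending it, because the block depends on replies that have not yet arrived. Schulman [1] showed that a constant rate is nevertheless achievable over a noisy channel. The best rate is called the interactive capacity; see [2] for a survey.

For the binary symmetric channel with crossover probability $\epsilon$, Kol and Raz [3] achieved rate $1-O(\sqrt{h(\epsilon)})$ for alternating protocols. They proved a converse of the same order for a particular non-alternating protocol. Haeupler [4] then achieved $1-O(\sqrt\epsilon)$, which shows that this converse does not carry over to alternating protocols. The later converse of Efremenko, Kol, Paramonov and Saxena [5] also relies on irregular speaking orders. At the other extreme, Haeupler and Velingker [6] obtained a loss of $O(h(\epsilon))$ for protocols with long messages.

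Higher rates are possible when one party knows that a corruption has occurred. The listener knows this on an erasure channel, and the speaker knows it on a channel with feedback. Pankratov [7] studied the rate with feedback, and Efremenko, Gelles and Haeupler [8] studied the largest tolerable noise fraction on both channels. Gelles and Haeupler [9] achieved rate $1-O(h(\epsilon))$ on both, for alternating protocols and adversarial noise. Lower bounds on the interactive capacity at every erasure probability appear in [10], [11].

To our knowledge, the only upper bounds available for these two channels and alternating protocols are those for one-way transmission. Under random noise they are $1-h(\epsilon)$ for the feedback channel and $1-\epsilon$ for the erasure channel. They leave open whether interaction has any first-order cost.

### A. Our work and contributions

- We prove that random erasures force a rate loss of $(2-o(1))\epsilon\log\frac1\epsilon$. The order achieved in [9] is therefore optimal for random erasures, although one-way transmission loses only $\epsilon$.
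- We prove the same bound for random bit flips with feedback, even if the speaking order adapts to the received bits. This is twice Shannon's loss.
- We give schemes that attain the constant $2$ on both channels, against an adversary who knows the inputs and the random coins.

The schemes refine an idea of [9]: randomize the protocol so that long runs of zeros are rare, and use such a run as an alarm. In the converse, information about subtrees off the true path is counted as waste, as in [3]. Posterior bisection is the rule behind the feedback codes of [12], [13], and posteriors on the separate levels of a dyadic tree are analyzed in [14]. Those works choose bisection as a strategy. Here we prove that every scheme of high rate is forced to use it.

### B. Notations

Logarithms are binary, $h$ is the binary entropy function, and $\lambda=\log(1/\epsilon)$. We write $|v|$ for the length of a string, $v\preceq w$ if $v$ is a prefix of $w$, and $\bar b$ for the complement of a bit. Constants in $O(\cdot)$ are absolute. Throughout, $\epsilon$ is smaller than a suitable absolute constant, and the protocol length $n$ is large in terms of $\epsilon$.

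## II. System Model

An alternating protocol of length $n$ is a complete binary tree of depth $n$. Its nodes are binary strings, and every internal node $v$ has a label $X_v\in\{0,1\}$. Alice owns the nodes of even depth and Bob owns those of odd depth. Each party knows only its own labels. The transcript is the path $P=P^n$ defined by
$$P^0=\emptyset,\qquad P_j=X_{P^j},\qquad P^{j+1}=P^jP_j .$$
Every alternating protocol has this form once its inputs are fixed.

A *scheme* of length $T$ consists of $T$ steps, in each of which one party sends one bit. Both parties must then output $P$. They may use private random coins. We consider two channels.

**Erasure channel.** A corrupted bit is replaced by an erasure symbol. The speaker is not told. The speaking order is arbitrary but fixed in advance, as in [10], [11].

**Feedback channel.** A corrupted bit is flipped, and both parties see the received bit. The choice of speaker may depend on the bits received so far.

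The noise is *random* if steps are corrupted independently with probability $\epsilon$. It is *adversarial* if any $\epsilon T$ or fewer steps may be corrupted, chosen with knowledge of the labels and the coins.

**Definition 1.** A rate $R$ is achievable if there are schemes of lengths $T_n$ with $\liminf n/T_n\ge R$ whose error probability, maximized over the labels, tends to zero. The interactive capacity $C(\epsilon)$ is the supremum of the achievable rates.

By the law of large numbers, on either channel,
$$C_{\rm adversarial}(\epsilon')\le C_{\rm random}(\epsilon)\qquad\text{whenever }\epsilon<\epsilon'. \tag{1}$$

## III. Interactive Coding with Rare Alarms

Subsection A describes a preprocessing step. Subsections B and C give the schemes for the two channels. A *round* is one step by Alice followed by one step by Bob. We take $n$ even and put $\ell=\lceil\lambda\rceil$.

### A. Masking the Protocol

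Alice draws a seed of $O(\ell\log n)$ bits, which specifies a string $\mu\in\{0,1\}^n$ of $2\ell$-wise independent unbiased bits. She sends the seed using a code of length $\lceil6\epsilon T\rceil$ and relative distance at least $0.4$. Such a code exists by the Gilbert–Varshamov bound, and it corrects $\epsilon T$ corruptions.

The parties then simulate the protocol with transcript $P\oplus\mu$, continued indefinitely by ones. Let $F$ be the number of positions in this transcript at which the speaker's last $\ell-1$ bits, including the current one, are all zero.

We have $\mathbb EF\le2\epsilon n$. The indicators of two positions at distance at least $2\ell$ are independent, so $\operatorname{Var}F=O(\ell n)$. Hence, for any labels, with probability tending to one,
$$F\le3\epsilon n. \tag{2}$$

### B. The Feedback Channel

Whenever a round is about to begin and the last $\ell-1$ bits of some party are zeros, we insert a dummy round in which both parties are to send $1$. The protocol ignores the contents of dummy rounds. This lengthens the correct transcript by at most $2F$ bits.

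Let $f(s)$ be the bit that the modified protocol prescribes after a history $s$. In particular, $f(s)=1$ if the speaker's last $\ell-1$ bits in $s$ are zeros.

> **Algorithm 1.** The parties keep a common stack $s$. Initially its height is zero, and all its non-positive positions hold dummy rounds $(1,1)$. A bit on the stack is *proper* if it equals $f$ of the part below it. The parties speak alternately, as follows.
>
> 1. The speaker sends $f(s)$ if all its own bits on the stack are proper. Otherwise it sends $0$.
> 2. The received bit is pushed.
> 3. If the speaker's top $\ell$ own bits are now zeros, the top $2\ell+2$ bits are removed.

Removing a run together with the symbol before it is a classical device for one-way feedback codes [15], [16].

### C. The Erasure Channel

We divide time into *frames* of $m=\lceil\log\ell\rceil+5$ rounds. Each party keeps a *record*, which is a sequence of complete rounds of the masked protocol. Its *status word* consists of the length of its record modulo $2^{m-1}$, written in $m-1$ bits, followed by a $1$. No dummy rounds are inserted.

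> **Algorithm 2.** Each party is *active* or *frozen*. Initially both are active, with empty records.
>
> 1. At the start of a frame, a party is *triggered* if its last $\ell$ sent bits are zeros, or if its last $\ell$ received symbols are unerased zeros. A triggered party freezes and sends its status word during the frame.
> 2. If a triggered party receives the whole frame unerased, ending in $1$, it reads the frame as a status word and *restarts*. That is, it cuts its record to the smaller of the two lengths and becomes active. It infers the other length by taking the closest integer with the received residue.
> 3. A frozen party that is not triggered sends zeros.
> 4. The first round after a restart is a *test round*. In it, an active party appends nothing, sends $1$, and freezes as soon as it receives anything other than $1$.
> 5. In any other round, an active party continues the protocol from its record and appends the round. If it sees an erasure, it freezes at once and does not append that round.

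## IV. Analysis

**Theorem 1.** There are absolute constants $c,\epsilon_0>0$ with the following property. For $0<\epsilon<\epsilon_0$, on either channel and under either random or adversarial noise,
$$\left|C(\epsilon)-\left(1-2\epsilon\log\frac1\epsilon\right)\right|\le c\,\epsilon\log\log\frac1\epsilon .$$
The upper bound on $C(\epsilon)$ also holds if the parties share randomness.

*Proof.* Appendix A proves achievability for adversarial noise. Appendices B–D prove the converse for random noise. The other two bounds follow from (1), with noise levels differing by $\epsilon^2$. ∎

**Corollary 1.** Under random noise, as $\epsilon\to0$, the ratio of the interactive loss $1-C(\epsilon)$ to the Shannon loss is $(2+o(1))\log\frac1\epsilon$ on the erasure channel and $2+o(1)$ on the feedback channel.

**Corollary 2.** For all sufficiently small $\epsilon$, feedback strictly increases the interactive capacity of the random erasure channel.

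*Proof.* With feedback, repeating each bit until it arrives achieves rate $1-\epsilon$. ∎

**Remark 1.** The constant $2$ has a simple interpretation. A party that detects a corruption must say so through a stream that normally consists of almost uniform bits. A signal that is recognized, and yet is rare enough not to reduce the rate, takes about $\lambda$ of that party's steps. Meanwhile the other party spends about $\lambda$ steps on the wrong branch of the tree.

**Remark 2.** A listener who guesses an erased bit is right half of the time, which might seem to halve the cost. Lemma 5 shows that it does not. A listener who continues correctly for a long time after one value of the erased bit would, after the other value, disclose a long sequence of useless labels.

## V. Conclusion and Future Work

We determined the leading term of the rate loss for alternating protocols on erasure and feedback channels. It is $2\epsilon\log\frac1\epsilon$ for both channels and both kinds of noise.

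The result is asymptotic, and we have not optimized $c$ or $\epsilon_0$. Algorithm 1 has remainder $O(\epsilon)$, and it is open whether the $\log\log$ factor can be removed from the other bounds. Further directions include non-alternating protocols, more than two parties, and erasure channels on which the speaking order may adapt at the risk of collisions.

## Appendix A. Analysis of the Two Schemes

Suppose an algorithm runs for $T'$ steps after the seed has been sent, and at most $e$ of these steps are corrupted. We take $T'$ even.

**Lemma 1.** At the end of Algorithm 1, the stack agrees with the correct modified transcript at least up to position $T'-(2\ell+2)e$.

*Proof.* Each removal takes off an even number of bits, so ownership of stack positions keeps alternating. After every step, neither party has $\ell$ consecutive own zeros on the stack. At a removal, the speaker's removed bits are therefore a $1$ followed by $\ell$ zeros.

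We claim that one of these bits was flipped. Otherwise the $1$ was either sent as a $1$ or present initially, so the speaker's bits up to and including it were proper. By induction its next $\ell$ bits were all given by $f$. The last of them would then be $1$, a contradiction. Hence, if there are $k$ removals and $k'$ flipped bits remain on the final stack, then $k+k'\le e$.

The final height is $T'-(2\ell+2)k$. Consider the lowest improper bit, if there is one. It was flipped, and so was every $1$ of the same party above it. Each of these flipped bits is followed by at most $\ell-1$ consecutive unflipped bits of that party. So at most $2\ell k'$ positions lie at or above the lowest improper bit. Everything below it is correct. ∎

**Lemma 2.** At the end of Algorithm 2, both records begin with at least $T'/2-(\ell+2m+1)e-(m+1)F$ correct rounds.

*Proof.* **Triggers.** Every trigger is caused by $\ell$ zeros sent by some party, and that party is triggered. The other party either received all these zeros and is also triggered, or saw an erasure among them. In the latter case it was frozen immediately after the erasure. It has not restarted since, because a restart requires receiving a $1$.

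A frame containing a trigger is thus of one of two kinds.

- In a *joint* frame both parties send status words, and each restarts exactly when it sees no erasure in the frame.
- In a *solo* frame one party sends its status word and the other sends zeros. Nobody restarts, and one of the $\ell$ preceding zeros of the triggered party was erased.

**Outages.** Suppose both parties are active with the same correct record of $d$ rounds, and both or neither are due for a test round. This is true initially. They remain in such a situation until an erasure or a trigger occurs. A trigger in this situation is joint, and we call it a *false alarm*. Either event begins an *outage*, which lasts until the end of the next joint frame without erasures.

The first party to freeze has a record of length $d$. It sends zeros until it is triggered, at which time the other party is frozen too. The other record has then grown by at most $\ell+m+1<2^{m-2}$ rounds. So the status words determine both lengths, and any party that restarts returns to the correct record of length $d$.

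Nobody is triggered in the frame following a joint frame, since both status words end in $1$. A party that restarts alone therefore fails its test round and freezes without appending anything. Consequently both records retain their first $d$ rounds throughout the outage, and at its end both parties restart from these $d$ rounds.

**Duration.** Call the first party to freeze the *leader*, breaking ties arbitrarily. After a joint frame containing an erasure, let the leader be a party that saw an erasure in it. Divide the outage into *phases*, each ending with a status frame of the current leader. Between these frames the leader is frozen and sends zeros. Every phase, including an unfinished last one, thus has at most $\ell+2m$ rounds. The first phase of a false alarm has at most $m$ rounds.

Charge the first phase to the erasure or false alarm that began the outage. Charge each later phase to an erasure responsible for the failure of the preceding phase. If that phase ended in a joint frame, use an erasure in the frame. If it ended in a solo frame, use an erasure among the leader's $\ell$ preceding zeros.

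That erasure lies inside the failed phase. Indeed, the leader sent a $1$ at the end of the previous phase or outage, if there was one, and no erasures occur between outages. It also differs from the erasure that began the outage, which hit the other party's bit outside a status frame. So no erasure is charged twice.

At a false alarm, the $\ell$ zeros belong to the end of the common correct record. The record grows between successive false alarms, so there are at most $F$ of them. Outside outages every round extends the common record, except for at most one test round per outage. The bound follows. ∎

Take $e=\lfloor\epsilon T\rfloor$, use (2), and include the $O(\epsilon T)$ steps for the seed. Lemma 1 gives rate $1-2\epsilon\lambda-O(\epsilon)$. Lemma 2 gives rate $1-2\epsilon\lambda-O(\epsilon\log\lambda)$.

## Appendix B. Wasted Information and Bisecting States

From now on the noise is random and the labels are independent uniform bits, so $P$ is uniform on $\{0,1\}^n$. Consider schemes with vanishing error probability. By averaging, we fix all private and shared coins. We may assume $T\le(1+3\epsilon\lambda)n$, since longer schemes already satisfy the converse. Set
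$$D=4\epsilon\lambda n,\quad \delta=\lambda^{-3},\quad K=2\lceil\lambda^2\rceil,\quad L=\lfloor\lambda-17\log\lambda\rfloor,\quad \Gamma=\epsilon\lambda^{13}n .$$

### A. Rectangles

On the erasure channel, let $Z_t$ be the bit *sent* at step $t$. Let $N_t$ indicate its erasure, and assign $N_t$ to the listener.

On the feedback channel, let $Z_t$ be the bit *received*. Assign to each party its own independent noise sequence, whose $t$-th entry is used if that party speaks at step $t$.

Write $Z^t=Z_1\cdots Z_t$ and $Z=Z^T$. Let $\omega_A$ consist of Alice's labels and the noise assigned to her, and define $\omega_B$ likewise. These two variables are independent. On both channels $Z^t$ determines the next speaker, and $Z_{t+1}$ is a function of $Z^t$ and that speaker's $\omega$.

It follows that $\{Z^t=z\}$ is a *rectangle*, meaning the intersection of a condition on $\omega_A$ with a condition on $\omega_B$. Each condition says that the party produces its own bits of $z$ when given the preceding bits of $z$. The event $\{v\preceq P\}$ is also a rectangle. Each of its conditions says that the party's labels *agree with* $v$, that is, they point toward $v$ at the proper ancestors of $v$ that the party owns.

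**Fact 1.** Conditioned on a rectangle, $\omega_A$ and $\omega_B$ are independent, and the law of each depends only on its own side of the rectangle.

### B. The Information Budget

Given $Z$, the two outputs are independent. The conditional probability that they agree is thus at most the largest conditional probability of any value of Alice's output. Her most likely output given $Z$ therefore equals $P$ with probability $1-o(1)$, and Fano's inequality gives $H(P\mid Z)=o(n)$. Hence
$$T\ge H(Z)=n-o(n)+H(Z\mid P). \tag{3}$$
In particular, $T\ge n-o(n)$ and $H(Z\mid P)\le D$.

Let $S_j$ be the array of labels in the subtree rooted at $P^j\bar P_j$, indexed relative to its root. We call this the *sibling subtree* at level $j$. The arrays $S_0,\dots,S_{n-1}$ are uniform, and they, the path $P$ and the noise bits are mutually independent. Put
$$\xi_j=I(S_j;Z\mid P)=I(S_j;Z,P).$$
Mutual information is superadditive over independent variables. On the feedback channel we also have $H(Z\mid X)=Th(\epsilon)$, where $X$ denotes all labels. Therefore
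$$H(Z\mid P)\ge\sum_j\xi_j+\begin{cases}Th(\epsilon)&\text{(feedback)},\\[2pt] \sum_t I(N_t;Z,P)&\text{(erasure)}.\end{cases} \tag{4}$$
In both cases $\sum_j\xi_j\le D$.

**Fact 2.** Let an event determined by $(U,V)$ have probability $g$. Let $g'$ be its probability under the product of the marginal laws of $U$ and $V$. Then for every $a\ge0$,
$$I(U;V)\ge ag-2^{a+1}g'.$$

Indeed, the Donsker–Varadhan inequality, applied to $a$ times the indicator of the event, gives $I(U;V)\ge ag-\log(1+2^ag')$.

### C. Bisecting States

A *state* is a pair $(z,v)$ for which the rectangle $\{Z^{|z|}=z,\ v\preceq P\}$ has positive probability. Write $\mathbb P_{z,v}$ for probability conditioned on this rectangle. For an internal node $v$, put
$$q(z,v)=\mathbb P_{z,v}(X_v=1).$$
By Fact 1, this posterior changes only when the owner of $v$ speaks.

**Definition 2.** A state with $|v|<n$ is *fresh* if $|q(z',v)-\frac12|\le\delta$ for every $z'\preceq z$. A bit $b$ is *decisive* there if $(zb,v)$ is a state and $q(zb,v)\notin(\delta,1-\delta)$. The state is *bisecting* if it is fresh and both bits are decisive. States with $|v|=n$ or $|z|=T$ are not bisecting.

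At a bisecting state the owner of $v$ speaks next. The two possible new posteriors average to $q(z,v)$, so one is near $0$ and the other is near $1$. There is thus a bijection $b\mapsto\hat b$, depending on the state, with $\mathbb P_{zb,v}(X_v=\hat b)\ge1-\delta$. Writing $t=|z|$, we obtain for each $b$
$$\tfrac12-2\delta\le\mathbb P_{z,v}(Z_{t+1}=b,\ X_v=\hat b)\le\tfrac12+\delta. \tag{5}$$

Fix a bisecting state $(z,v)$. A bit $b$ leads to the state $(zb,v\hat b)$. As long as the states reached are bisecting, we can iterate, so that a string $y$ leads to a state $(zy,v_y)$.

- A string $y$ with $|y|\le K$ is *open* if all its proper prefixes lead to bisecting states. Then $v_y$ is defined, and the speakers alternate along $y$.
- An open string is an *exit* if $|y|<K$ and $(zy,v_y)$ is not bisecting.
- For open $y$, let $M_y=\{Z^{t+|y|}=zy,\ v_y\preceq P\}$. Write this rectangle as $\mathcal A_y\times\mathcal B_y$, with the sides described in Subsection A.
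- The *ideal continuation* is the longest open $y$ with $v_y\preceq P$. It is determined by $z$, $v$ and $P$.
- Let $R$ be the union of the events $M_y$ over open strings of length $K$. Put $\beta(z,v)=1-\mathbb P_{z,v}(R)$.

Thus $R$ says that the ideal continuation has length $K$ and that $Z$ follows it. Since $K\delta=O(1/\lambda)$, repeated use of (5) gives
$$2^{-|y|-1}\le\mathbb P_{z,v}(M_y)\le2^{-|y|+1}. \tag{6}$$
For exits $y$, the events $M_y$ are disjoint from each other and from $R$. Hence
$$\sum_{y\text{ exit}}2^{-|y|}\le2\beta(z,v). \tag{7}$$

**Definition 3.** A pair $(t,j)$ is a *visit* if $(Z^t,P^j)$ is bisecting. The visit is

- *regular* if the event $R$ of that state occurs;
- *safe* if $\beta(Z^t,P^j)\le\epsilon\lambda^{16}$;
- a *slip* if it is safe and $\hat Z_{t+1}\ne P_j$.

All these properties are determined by $(Z,P)$. Each level has at most one visit, since its state is never fresh afterwards.

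## Appendix C. The Converse

### A. Proof of the Upper Bound in Theorem 1

Lemmas 4 and 6 below give
$$\sum_j\xi_j\ge\epsilon n\,(L-O(1)).$$

The second term in (4) satisfies the same bound. On the feedback channel this follows from $h(\epsilon)\ge\epsilon\lambda$ and $T\ge n-o(n)$.

On the erasure channel, apply Fact 2 with $a=L$ to $N_{t+1}$ and $(Z,P)$. Use the event that $N_{t+1}=1$ and there is no regular visit at time $t$. Summed over $0\le t<T$, its probability is at least $\epsilon T-O(\epsilon n/\lambda)$ by Lemma 5. Under the product law, the sum is at most $\epsilon(T-n+\Gamma)\le2\epsilon\Gamma$ by Lemma 3. Since $2^L\Gamma\le n$,
$$\sum_tI(N_t;Z,P)\ge L\big(\epsilon T-O(\epsilon n/\lambda)\big)-2^{L+2}\epsilon\Gamma\ge\epsilon n\,(L-O(1)).$$

For both channels, (3) and (4) now yield
$$T\ge n\big(1+2\epsilon\lambda-O(\epsilon\log\lambda)\big)-o(n).$$
This is the required bound on the rate. ∎

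### B. Technical Lemmas

**Lemma 3 (most steps bisect).** The expected number of times $t$ at which there is a regular visit is at least $n-\Gamma$.

*Proof.* See Appendix D. ∎

There are at most $n$ visits. Lemma 3 and Markov's inequality therefore give
$$\mathbb E\sum_{\text{visits}}\beta=\mathbb E\,\#\{\text{irregular visits}\}\le\Gamma,\qquad \mathbb E\,\#\{\text{unsafe visits}\}\le n\lambda^{-3}. \tag{8}$$

**Lemma 4 (the cost of a slip).** For every level $j$,
$$\xi_j\ge(L-O(1))\,\mathbb P(\text{level $j$ has a slip}).$$

*Proof.* Fix a safe bisecting state $(z,v)$ with $|v|=j$ and $|z|=t$. By symmetry, assume that Alice owns $v$. Fix $b$ such that the event
$$E=\{Z^{t+1}=zb,\ v\preceq P,\ X_v\ne\hat b\}$$
has positive probability. For an open string $y$ that begins with $b$ and has length at most $2L$, define
$$E_y=E\cap\{Z^{t+|y|}=zy\}\cap\{\text{Bob's labels agree with }v_y\}.$$
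Then $E_b=E$. Each $E_y$ is a rectangle whose Bob side is $\mathcal B_y$, the same as that of $M_y$.

Suppose $(zy,v_y)$ is bisecting. If Alice speaks there, $E_y$ is the disjoint union of $E_{y0}$ and $E_{y1}$. If Bob speaks, Fact 1 and (5) give, for each bit $c$,
$$\mathbb P(E_{yc}\mid E_y)=\mathbb P(M_{yc}\mid M_y)\in[\tfrac12-2\delta,\ \tfrac12+\delta].$$
Bob speaks $\lfloor|y|/2\rfloor$ times along $y$, and Alice speaks at most $L$ times. Whatever Alice sends, we thus have
$$\mathbb P(E_y\mid E)\le(\tfrac12+\delta)^{\lfloor|y|/2\rfloor}\le2^{L+1}\,2^{-|y|}.$$

By (7), the total conditional probability of the events $E_y$ over exits shorter than $2L$ is at most $2^{L+2}\epsilon\lambda^{16}\le4/\lambda$. Each step of Bob loses at most a further $4\delta$. So with conditional probability at least $1-4/\lambda-4\delta L=1-O(1/\lambda)$, the event $E_y$ occurs for some open $y$ of length $2L$.

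In that case $y$ correctly specifies $L$ of Bob's labels in the subtree rooted at $v\hat b$. This is the sibling subtree at level $j$.

Let $G$ be the event that level $j$ has a slip at some time $t$, that $Z_{t+1}\cdots Z_{t+2L}$ is open, and that these $L$ predictions about $S_j$ are correct. The positions and values predicted are functions of $(Z,P)$. If $p$ is the probability of a slip at level $j$, then $\mathbb P(G)\ge(1-O(1/\lambda))p$. When $S_j$ is made independent of $(Z,P)$, the probability of $G$ is at most $2^{-L}p$. Apply Fact 2 with $a=L$. ∎

**Lemma 5 (erasures interrupt regular behavior).** On the erasure channel, the expected number of regular visits $(t,j)$ with $N_{t+1}=1$ is $O(\epsilon n/\lambda)$.

*Proof.* Fix a bisecting state $(z,v)$ with $|v|=j$ and $|z|=t$, and assume that Alice owns $v$. Write $\beta=\beta(z,v)$. For a string $y$ of length $K$, let $y^*$ be $y$ with its first bit flipped. Call $y$ *paired* if both $y$ and $y^*$ are open.

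Every non-open string of length $K$ extends an exit. By (7), at most $2\beta\,2^K$ open strings of length $K$ are unpaired. By (6), their events $M_y$ have total probability at most $4\beta$. Hence the ideal continuation is a paired string with probability at least $1-5\beta$.

The ideal continuation is determined by $(Z^t,P)$, which is independent of $N_{t+1}$. Writing $\mathcal B'_y=\mathcal B_y\cap\{N_{t+1}=1\}$, we get
$$\mathbb P_{z,v}(R,\ N_{t+1}=1)\le5\epsilon\beta+\sum_{y\text{ paired}}\mathbb P_{z,v}(\mathcal A_y\times\mathcal B'_y). \tag{9}$$

Both $\mathbb P_{z,v}(\mathcal A_y)$ and $\mathbb P_{z,v}(\mathcal A_{y^*})$ are products of $K/2$ factors from the interval in (5). Their ratio is therefore at most $2$, and Fact 1 gives
$$\mathbb P_{z,v}(\mathcal A_y\times\mathcal B'_y)\le2\,\mathbb P_{z,v}(\mathcal A_{y^*}\times\mathcal B'_y). \tag{10}$$

Consider the rectangle $\mathcal A_{y^*}\times\mathcal B'_y$. Bob does not see the only bit in which $y$ and $y^*$ differ, so on this rectangle $Z^{t+K}=zy^*$. In particular, these rectangles are disjoint for different $y$. The path $P$ leaves $v$ in the direction of $v_{y^*}$, whereas Bob's labels agree with $v_y$. Flipping one bit of $Z$ thus produces $K/2$ correct predictions of labels in the sibling subtree.

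Let $G_j$ be the following event: level $j$ has a visit; the next $K$ bits form a paired string $y^*$; the path leaves $P^j$ in the direction of $v_{y^*}$; and the $K/2$ predictions given by $y$ are correct. By (10), the sum in (9) is at most $2\,\mathbb P_{z,v}(G_j)$.

When $S_j$ is made independent of $(Z,P)$, the probability of $G_j$ is at most $2^{-K/2}$. Fact 2 with $a=K/4$ gives
$$\sum_j\mathbb P(G_j)\le\frac4K\big(D+2^{1-K/4}n\big)=O(\epsilon n/\lambda).$$
Now sum (9) over all bisecting states, weighted by their probabilities. By (8), the terms $5\epsilon\beta$ contribute at most $5\epsilon\Gamma=O(\epsilon n/\lambda)$. ∎

**Lemma 6 (slips are unavoidable).** On either channel, the expected number of slips is at least $\epsilon n(1-O(1/\lambda))$.

*Proof.* **Feedback.** At a safe visit, the next noise bit is independent of the state, of $P_j$, and of the bit sent. Exactly one of its two values produces a slip, so a slip has conditional probability at least $\epsilon$. By Lemma 3 and (8), the expected number of safe visits is at least $n-\Gamma-n\lambda^{-3}$.

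**Erasure.** Call a time $t$ *suitable* if it has a visit whose ideal continuation has length $K$, with all its proper prefixes leading to safe states. Suitability is determined by $(Z^t,P)$, and it implies $t+K\le T$.

A time with a regular visit $(t,j)$ is suitable unless one of the visits $(t+k,j+k)$, $0\le k<K$, is unsafe. Each unsafe visit excludes at most $K$ times in this way. So the expected number of suitable times is at least
$$n-\Gamma-Kn\lambda^{-3}=n(1-O(1/\lambda)).$$

Keep the suitable times for which $N_{t+1}=1$ and $N_{t+2}=\dots=N_{t+K}=0$. This condition is independent of suitability and has probability $\epsilon(1-\epsilon)^{K-1}$. The windows $\{t,\dots,t+K-1\}$ of the kept times are disjoint.

Next discard the kept times that have a regular visit. By Lemma 5, this removes $O(\epsilon n/\lambda)$ times in expectation. In each remaining window, $Z$ departs from the ideal continuation, and the first departure is a slip. ∎

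## Appendix D. The Posterior along the True Path

This appendix proves Lemma 3. Put $q_j(t)=q(Z^t,P^j)$. Let $r_j(t)$ be the posterior of the actual value of $P_j$, which is $q_j(t)$ if $P_j=1$ and $1-q_j(t)$ otherwise. Define
$$\rho_j=\min\{t\le T:\ |q_j(t)-\tfrac12|>\delta\},$$
with $\rho_j=\infty$ if there is no such $t$. When $\rho_j$ is finite, step $\rho_j$ belongs to the owner of level $j$. We use Pinsker's inequality in the form
$$1-h(q)\ge2\delta^2\qquad\text{when }|q-\tfrac12|\ge\delta. \tag{11}$$

**Lemma 7.** For every level $j$:

(a) $\mathbb P(\rho_j=\infty)\le2H(P_j\mid P^j,Z)$.

(b) With probability at least $1-\xi_j/\delta^2$, every $i>j$ with $i-j$ odd satisfies $\rho_i>\min(\rho_j,T)$.

(c) If $j\le n-2$, then $\mathbb P\big(\rho_{j+1}\le T,\ r_j(\rho_{j+1})<1-\delta\big)\le\xi_j/(2\delta^3)$.

*Proof.* Part (a) holds because $h(q_j(T))\ge\frac12$ when $\rho_j=\infty$. For the other parts, assume that Alice owns level $j$.

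(b) Let $\sigma=\min(\rho_j,T)$, and let $\tilde Z$ be $Z$ with all entries after time $\sigma$ replaced by blanks. The event $\{\sigma>t\}$ is determined by $(Z^t,P^j)$ and implies that this state is fresh.

For a bit $b$, let $Y_b$ denote Bob's labels in the subtree rooted at $P^jb$. For a state $(z,v)$ with $|v|=j$ and $|z|=t$, let $\kappa_b(z,v)$ be the mutual information between $Y_b$ and $Z_{t+1}$ under $\mathbb P_{z,v}$. By Fact 1, it is zero when Alice speaks, and it is unchanged by conditioning on $P_j$. The chain rule gives
$$\xi_j\ge I(Y_{\bar P_j};\tilde Z\mid P^{j+1})=\sum_t\mathbb E\big[\mathbf 1_{\{\sigma>t\}}\,\kappa_{\bar P_j}(Z^t,P^j)\big]. \tag{12}$$

Next expand
$$J=\sum_{i>j,\ i-j\text{ odd}}I(P_i;\tilde Z\mid P^i)$$
over time by the chain rule. These levels are Bob's, so Alice's steps contribute nothing.

Consider a step of Bob, conditioned on $(z,v)$ and $P_j=b$. By the chain rule over levels, its total contribution is at most the mutual information between $P$ and $Z_{t+1}$. Here $P$ is a function of $(\omega_A,Y_b)$, and $\omega_A$ is independent of $(Y_b,Z_{t+1})$. The contribution is therefore at most $\kappa_b(z,v)$.

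In a fresh state, the probabilities of the two values of $P_j$ differ by a factor of at most $2$. Comparing with (12),
$$J\le\sum_t\mathbb E\big[\mathbf 1_{\{\sigma>t\}}\,\kappa_{P_j}(Z^t,P^j)\big]\le2\xi_j .$$

Finally, $\min(\sigma,\rho_i)$ is a stopping time for $(Z^t,P^i)$, and the transcript up to that time is a function of $(\tilde Z,P^i)$. By data processing and (11),
$$I(P_i;\tilde Z\mid P^i)\ge\mathbb E\big[1-h\big(q_i(\min(\sigma,\rho_i))\big)\big]\ge2\delta^2\,\mathbb P(\rho_i\le\sigma).$$
A union bound over $i$ proves (b).

(c) Given $P^j=v$, let $\tau_b$ be the first time at which $\mathbb P_{Z^t,v}(X_{vb}=1)$ differs from $\frac12$ by more than $\delta$. By Fact 1, further conditioning on $P_j$ does not change this posterior. Hence $\rho_{j+1}=\tau_{P_j}$.

The label at $P^j\bar P_j$ is part of $S_j$. Stopping at $\min(\tau_{\bar P_j},T)$ and using (11), we get
$$\xi_j\ge2\delta^2\,\mathbb P(\tau_{\bar P_j}\le T).$$

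Let $W_b$ be the event that $\tau_b\le T$ and $\mathbb P(P_j=b\mid Z^{\tau_b},P^j)<1-\delta$. Then $\mathbb P(W_b,\ P_j\ne b)\ge\delta\,\mathbb P(W_b)$. Summing over $b$ gives
$$\mathbb P(\tau_{\bar P_j}\le T)\ge\delta\,\big(\mathbb P(W_0)+\mathbb P(W_1)\big).$$
The event in (c) is contained in $W_0\cup W_1$, which completes the proof. ∎

*Proof of Lemma 3.* **Most levels are resolved in order.** Call a level $j\le n-2$ *clean* if
$$\rho_j<\rho_i\ \text{ for all }i>j,\qquad \rho_{j+1}\le T,\qquad r_j(\rho_{j+1})\ge1-\delta .$$
This holds outside the exceptional events of parts (a) and (b) for $j$ and $j+1$, and of part (c) for $j$. The number $U$ of levels that are not clean therefore satisfies
$$\mathbb EU\le1+4H(P\mid Z)+\big(2\delta^{-2}+\tfrac12\delta^{-3}\big)D=O(D\delta^{-3}).$$

**Most levels take one step.** Call $j$ *sharp* if it is clean and $\rho_{j+1}=\rho_j+1$. The $n-U$ clean levels have strictly increasing times $\rho_j$ in $\{1,\dots,T\}$.

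Suppose $j$ and $j+1$ are clean but $j$ is not sharp. Then $\rho_j+1$ is not the time of any clean level, and different such $j$ give different unused times. There are at most $T-n+U$ unused times. So the expected number of levels that are not sharp is $O(D\delta^{-3})$.

If $j$ is sharp, step $\rho_j+1$ belongs to the other party and does not change $r_j$. Hence
$$r_j(\rho_j)\ge1-\delta. \tag{13}$$

**Most of these steps bisect.** For $j\ge1$, let $Q_j$ be the event that $j-1$ and $j$ are both sharp. When $\rho_{j-1}\le T$, consider the state $(Z^{\rho_{j-1}},P^j)$. The event $\{\rho_{j-1}=t\}$ is determined by $(Z^t,P^j)$, so conditioning on this state being $(z,v)$ gives the law $\mathbb P_{z,v}$. On $Q_j$ the state is fresh, and by (13) the next bit is decisive.

At a fresh state that is not bisecting, at most one bit is decisive. The probability of that bit is at most $(\frac12+\delta)/(1-\delta)\le\frac23$. Given such a state, $Q_j$ thus fails with probability at least $\frac13$. It follows that
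$$\mathbb P(Q_j\text{ holds and the state is not bisecting})\le2\,\mathbb P(Q_j\text{ fails}).$$

Call $j$ *good* if $Q_j$ holds and this state is bisecting. The expected number of levels that are not good is $O(D\delta^{-3})$. For a good level, $(\rho_j-1,j)$ is a visit, $\hat Z_{\rho_j}=P_j$ by (13), and $\rho_{j+1}=\rho_j+1$.

Consequently, if $j,\dots,j+K-1$ are all good, the visit $(\rho_j-1,j)$ is regular. These visits occur at distinct times, because their levels are clean. Their expected number is at least
$$n-O(KD\delta^{-3})=n-O(\epsilon\lambda^{12}n)\ge n-\Gamma .$$
∎
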